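\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}
\newtheorem{Rem}{Remark}
\newtheorem{assump}{Assumption}

\def\E{{\mathbb{E}}}
\def\I{{\mathbb{I}}}
\def\gD{{\mathcal{D}}}
\def\gG{{\mathcal{G}}}
\def\gH{{\mathcal{H}}}
\def\gN{{\mathcal{N}}}
\def\gR{{\mathcal{R}}}
\def\FDR{\operatorname{FDR}}
\def\FDP{\operatorname{FDP}}
\def\Sim{\operatorname{sim}}
\def\Var{\operatorname{Var}}

\title{\Large Lossless Aggregation of Randomised Multiple Testing Procedures with Optimal Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
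\maketitle

\begin{abstract}
Knockoffs, data splitting and split conformal testing control the false discovery rate (FDR), but their discoveries change from run to run. Existing ways of combining runs either weaken the error guarantee or can have less power than a single run. We show that neither loss is necessary. For any collection of runs, under any dependence, we give an explicit aggregate whose FDR equals the average FDR of the runs and which rejects every hypothesis at least as often as they do. At every level below $1/2$, it is the unique most powerful valid rule that treats the runs symmetrically and keeps unanimous discoveries. The construction also gives a Rao--Blackwell theorem for the FDR and the best possible improvement of e-BH for compound e-values. It uses one uniform variable to decide where a ranking is cut, and this cannot be avoided: among $m$ hypotheses, a deterministic rule that reports a discovery whenever the level-$\alpha$ runs always do has worst-case FDR at least $1-(m+1)^{-\alpha}$. This bound is nearly attained.
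\end{abstract}

\section{Introduction}\label{sec:intro}

Many of the multiple testing procedures introduced over the past decade are randomised. Model-X knockoffs sample synthetic covariates \citep{candes2018}, regression methods split the sample between screening and testing \citep{meinshausen2009,dai2023}, and conformal outlier detection draws a random calibration set \citep{bates2023}. As a result, two analysts who apply the same method to the same genetic study may report different variants. The natural remedy is to run the method several times and combine the answers. How to do so while retaining the error guarantee was already asked by \citet{candes2018}.

Suppose that data $\gD$ are used to test $m$ hypotheses, indexed by $[m]=\{1,\dots,m\}$, and let $\gH_0\subseteq[m]$ be the set of true nulls, which may be random. The false discovery proportion and the false discovery rate \citep{bh1995} of a rejection set $\gR$ are
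\[
\FDP(\gR)=\frac{|\gR\cap\gH_0|}{1\vee|\gR|},\qquad \FDR(\gR)=\E[\FDP(\gR)].
\]
We are given runs $\gR_1,\dots,\gR_B$, each with FDR at most $\alpha\in(0,1)$, and must report a single set with the same guarantee. The random denominator makes this difficult: unions, intersections and majority votes can all violate the bound.

Several approaches address this difficulty. \citet{nguyen2020} aggregate knockoff runs through quantiles, with an FDR bound inflated by a constant factor. \citet{ren2023} threshold selection frequencies and control other error rates. \citet{dai2023} rank hypotheses by their inclusion rates and prove asymptotic FDR control under assumptions on the model. The leading finite-sample method, due to \citet{renbarber2024}, converts each run into e-values, averages them, and applies the e-BH procedure \citep{wang2022}.

However, averaging can destroy discoveries. When the runs disagree, e-BH may reject nothing even though every run rejects many hypotheses. For this reason \citet{renbarber2024} recommend making the individual runs at level $\alpha/2$, which has its own cost when signals are weak. To our knowledge, the only general rule known to retain both the level and the power of a single run is to report one run and discard the rest. This leaves two questions. Can runs always be combined without any loss in FDR or in power? If so, is there a best way to combine them?

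\subsection{Preview of contributions}

We answer both questions affirmatively. Let each run divide one unit of weight equally among its discoveries, and let $\hat s_j$ be the average share received by hypothesis $j$. We draw one variable $U\sim{\rm U}(0,1)$ and report
\begin{equation}\label{eq:preview}
\gN=\Big\{j\in[m]:\sum_{\ell=1}^m\min(\hat s_j,\hat s_\ell)\geq U\Big\},
\qquad \hat s_j=\frac1B\sum_{b=1}^B\frac{\I\{j\in\gR_b\}}{1\vee|\gR_b|}.
\end{equation}
The reason this works is that the FDR of a random set depends only on its expected shares. The set $\gN$ has exactly the shares $\hat s$, and among all random sets with these shares it includes each hypothesis with the largest probability.

This leads to three contributions.
\begin{itemize}
\item[(i)] \textbf{Lossless aggregation.} The FDR of $\gN$ equals the average FDR of the runs, and every hypothesis is rejected at least as often. We give an exact formula for the gain. The same framework uniformly improves derandomised knockoffs, randomised e-BH, and the pruning step of conditional calibration.
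\item[(ii)] \textbf{Optimality.} For $\alpha<1/2$, rule \eqref{eq:preview} is at least as powerful, for every hypothesis and every input, as any valid symmetric rule that keeps unanimous discoveries. No other such rule has this property.
\item[(iii)] \textbf{The price of full derandomisation.} For deterministic rules that report something whenever the base procedure always does, the smallest worst-case FDR lies between $1-(m+1)^{-\alpha}$ and $1-(em)^{-\alpha/(1-\alpha)}$. Order $\log m$ possible outputs are necessary and sufficient to keep the FDR of order $\alpha$.
\end{itemize}

\subsection{Related work}

Aggregation over random splits is central to multi-split inference \citep{meinshausen2009} and stability selection \citep{meinshausen2010}. The shares in \eqref{eq:preview} are the inclusion rates of \citet{dai2023}. That rescaled shares form compound e-values, which can be averaged and passed to e-BH, was observed by \citet{banerjee2023} and \citet{ignatiadis2024}. \citet{bashari2023} apply e-value averaging to conformal novelty detection.

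The closest work is that of \citet{xu2023}, who showed that one uniform variable improves e-BH. Our rejection set always contains that of their U-eBH procedure, which can still be less powerful than a single run (Section~\ref{sec:existing}). Other improvements use more than the averaged e-values: \citet{lee2024} resample from conditional null distributions, and \citet{xu2025} use e-values for intersection hypotheses. Our optimality results concern rules that have no such additional information.

The combinatorial fact behind \eqref{eq:preview} is known in the theory of belief functions, where the share vector is called the pignistic probability. The map $s\mapsto(\sum_\ell\min(s_j,s_\ell))_j$ is the probability--possibility transformation of \citet{dubois1983}, and \citet{dubois2008} proved that the associated nested random set is the least informative one with given pignistic probability. A similar level-set rounding appears in \citet{charikar2000}. Lemma~\ref{lem:nested} adapts this fact to unnormalised vectors, and we include its short proof. Our contributions are its consequences for FDR control, the optimality over all valid rules, and the bounds on derandomisation.

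\subsection{Organisation of the paper}

Section~\ref{sec:framework} presents the framework and two special cases. Section~\ref{sec:existing} applies it to existing methods. Section~\ref{sec:optimal} establishes optimality, and Section~\ref{sec:price} studies rules with little or no randomness. Section~\ref{sec:conclusion} discusses limitations. All proofs are in Appendix~\ref{sec:proofs}.

\section{A general framework for lossless aggregation}\label{sec:framework}

For $A\subseteq[m]$, define the share vector $u(A)$ by $u_j(A)=\I\{j\in A\}/(1\vee|A|)$. For a vector $c$ we write $c(H)=\sum_{j\in H}c_j$, so that $\FDP(A)=u(A)(\gH_0)$, and we denote its ordered entries by $c_{(1)}\geq\dots\geq c_{(m)}$. Inequalities between vectors are coordinatewise.

Our procedure, which we call \emph{NEsted Rejection Aggregation} (NERA), has three steps.
\begin{itemize}
\item \textbf{Budget construction}: compute a vector $c\in[0,\infty)^m$, for example the average shares of several runs.
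\item \textbf{Score computation}: set $q_j(c)=\sum_{\ell=1}^m\min(c_j,c_\ell)$ for each $j\in[m]$.
\item \textbf{Rejection}: draw $U\sim{\rm U}(0,1)$ independently of everything else, and output $\gN(c)=\{j:q_j(c)\geq U\}$.
\end{itemize}
Only the following condition is needed.

\begin{assump}[Budget condition]\label{as:budget}
$\E[c(\gH_0)]\leq\alpha$.
\end{assump}

Equivalently, $mc/\alpha$ is a vector of compound e-values. In this notation e-BH rejects the $k$ largest entries of $c$, where $k$ is the largest index with $kc_{(k)}\geq1$. U-eBH replaces this condition by $kc_{(k)}\geq U$.

\begin{The}\label{thm:general}
Suppose Assumption~\ref{as:budget} holds. Then
\begin{itemize}
\item[(i)] $\FDR(\gN(c))\leq\E[c(\gH_0)]\leq\alpha$, and the first inequality is an equality if $\sum_jc_j\leq1$ almost surely.
\item[(ii)] Let $\gG$ be a $\sigma$-field, independent of $U$, for which $c$ is measurable. If a random set $\gR$ satisfies $\E[u(\gR)\mid\gG]\leq c$, then
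\[
\Pr(A\subseteq\gR\mid\gG)\leq\Pr(A\subseteq\gN(c)\mid\gG)\quad\text{for every }A\subseteq[m].
\]
\item[(iii)] $\gN(c)$ contains the U-eBH rejection set computed with the same $U$, and hence the e-BH rejection set.
\end{itemize}
\end{The}

Many FDR proofs proceed by showing that the conditional shares of a procedure are at most some budget. Theorem~\ref{thm:general}-(ii) says that every procedure justified in this way is dominated by NERA with the same budget, for all hypotheses simultaneously.

\subsection{Special case: repeated runs}

Take $c=\hat s=B^{-1}\sum_bu(\gR_b)$. The runs may be arbitrarily dependent and may come from different methods. Algorithm~\ref{alg:nera} gives the procedure, which needs only one sort once the shares are computed.

\begin{algorithm}[htbp]
\caption{Nested rejection aggregation of $B$ runs}\label{alg:nera}
\begin{algorithmic}[1]
\REQUIRE Rejection sets $\gR_1,\dots,\gR_B$.
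\STATE \textbf{Budget construction}: compute $\hat s$ as in \eqref{eq:preview} and sort it in decreasing order;
\STATE \textbf{Score computation}: give the hypothesis of rank $k$ the score $k\hat s_{(k)}+\sum_{\ell>k}\hat s_{(\ell)}$;
\STATE \textbf{Rejection}: draw $U\sim{\rm U}(0,1)$ and reject all hypotheses with score at least $U$;
\ENSURE Rejection set $\gN$.
\end{algorithmic}
\end{algorithm}

To measure agreement between two analyses we use the squared cosine similarity $\Sim(A,A')=|A\cap A'|^2/(|A||A'|)$, set to $1$ if both sets are empty and to $0$ if exactly one is. We write $\E_U$ and $\Pr_U$ for averages over the uniform variables alone.

\begin{The}\label{thm:runs}
For any sets $\gR_1,\dots,\gR_B$ and any $\gH_0$, the output of Algorithm~\ref{alg:nera} satisfies the following.
\begin{itemize}
\item[(i)] $\E_U[\FDP(\gN)]=B^{-1}\sum_b\FDP(\gR_b)$.
\item[(ii)] With $a_{j\ell}=B^{-1}\sum_bu_j(\gR_b)\I\{\ell\notin\gR_b\}$,
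\begin{equation}\label{eq:gain}
{\Pr}_U(j\in\gN)=\frac1B\sum_{b=1}^B\I\{j\in\gR_b\}+\sum_{\ell=1}^m\min(a_{j\ell},a_{\ell j}).
\end{equation}
The last sum vanishes for every $j$ if and only if the runs are totally ordered by inclusion.
\item[(iii)] If $\gN'$ is computed from runs $\gR'_1,\dots,\gR'_B$ with an independent uniform variable, then
$\E_U[\Sim(\gN,\gN')]\geq B^{-2}\sum_{b,b'}\Sim(\gR_b,\gR'_{b'})$.
\end{itemize}
\end{The}

Thus aggregation leaves the FDR unchanged and cannot reduce either the power or the expected agreement between two analysts. By \eqref{eq:gain}, hypothesis $j$ gains as soon as one run contains $j$ without some $\ell$ and another contains $\ell$ without $j$. The next result shows that more runs never hurt, and bounds what remains to be gained without explicit dependence on $m$.

\begin{Pro}\label{pro:B}
Suppose the runs are i.i.d.\ given $\gD$, and each is either empty or has at least $r\geq1$ elements. Let $s=\E[u(\gR_1)\mid\gD]$, and let $\gN_B$ be the aggregate of the first $B$ runs. Then $\Pr(j\in\gN_B\mid\gD)$ is non-decreasing in $B$, and if $s_j>0$,
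\[
0\leq q_j(s)-\Pr(j\in\gN_B\mid\gD)\leq\frac{5}{4\sqrt{Brs_j}}.
\]
\end{Pro}

When the non-empty runs have sizes of order $r$, the quantity $rs_j$ is of the order of the selection probability of hypothesis $j$.

\begin{Rem}\label{rem:tail}
The FDP is preserved in mean, not in distribution. Null hypotheses also gain in \eqref{eq:gain}, and a small $U$ produces a long list. One may set to zero the budgets of rarely selected hypotheses. Assumption~\ref{as:budget} is unaffected, although the comparison of power with a single run may then be lost.
\end{Rem}

\subsection{Special case: sufficient statistics}

The classical Rao--Blackwell theorem averages an estimator given a sufficient statistic. Rejection sets cannot be averaged, but their shares can.

\begin{Cor}[Rao--Blackwell theorem for the FDR]\label{cor:RB}
Consider a model $\{P_\theta\}$ in which $\gH_0$ is determined by $\theta$. Let $T$ be sufficient, let $\gR$ be any possibly randomised procedure, and set $\gN=\gN(\E[u(\gR)\mid T])$. Then for all $\theta$ and $j$,
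\[
\FDR_\theta(\gN)=\FDR_\theta(\gR),\qquad P_\theta(j\in\gN)\geq P_\theta(j\in\gR).
\]
The inequality is strict if and only if, with positive $P_\theta$-probability, there is an $\ell$ for which both $\Pr(j\in\gR,\ell\notin\gR\mid T)$ and $\Pr(\ell\in\gR,j\notin\gR\mid T)$ are positive.
\end{Cor}

Taking $T=\gD$ shows that a randomised procedure is inadmissible, in terms of FDR and expected true discoveries, if two runs on the same data can trade a non-null for another hypothesis. For i.i.d.\ observations one may take $T$ to be the unordered sample. The budget is then an average over all permutations of the data, and so over all sample splits.

\section{Uniform improvements of existing approaches}\label{sec:existing}

Several existing methods already construct a budget that satisfies Assumption~\ref{as:budget}. They can be improved by changing only their final step.

\begin{Exa}[Derandomised knockoffs]
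Let $W^{(b)}$ be the knockoff statistics of run $b$, let $T_b$ be the knockoff+ threshold at a level $\alpha_{\rm kn}$, and let $\gR_b=\{j:W_j^{(b)}\geq T_b\}$. \citet{renbarber2024} show that
\[
c_j=\frac{\alpha}{B}\sum_{b=1}^B\frac{\I\{W_j^{(b)}\geq T_b\}}{1+\#\{\ell:W^{(b)}_\ell\leq-T_b\}}
\]
satisfies Assumption~\ref{as:budget}, and they report the e-BH set. By Theorem~\ref{thm:general}-(iii), $\gN(c)$ contains that set for every choice of $\alpha_{\rm kn}$. Now take $\alpha_{\rm kn}=\alpha$. For a non-empty run, the definition of $T_b$ bounds the denominator by $\alpha|\gR_b|$, so $c\geq\hat s$. Theorem~\ref{thm:general}-(ii), applied to a run chosen at random, shows that $\gN(c)$ then also dominates the original knockoff filter at the full level $\alpha$.
\end{Exa}

\begin{Exa}[Conditional calibration]
\citet{fithian2022} construct an initial set $\gR_+$ and numbers $\hat R_j\geq1$ such that $c_j=\I\{j\in\gR_+\}/\hat R_j$ satisfies Assumption~\ref{as:budget}. They prune $\gR_+$ with independent uniform variables, and prove FDR control by showing that the pruned set obeys $\E[u(\gR)\mid\gD]\leq c$. The homogeneous and deterministic prunings of \citet{jin2023} are U-eBH and e-BH for this $c$. By Theorem~\ref{thm:general}, $\gN(c)$ dominates all three.
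\end{Exa}

The next two examples show that e-BH and U-eBH are not lossless. In both, all rules are applied to the shares $s$, that is, with $B=\infty$ and at the level of the runs.

\begin{Exa}[Nested runs]
Let $m\geq2$ and $h_m=\sum_{j\leq m}1/j$. Suppose that a run is distributed as $\gN(s)$ with $s_j=1/(jh_m)$. A single run and NERA both reject the first hypothesis with probability one. Since $ks_{(k)}=1/h_m$ for all $k$, U-eBH rejects it with probability $1/h_m$, and e-BH rejects nothing.
\end{Exa}

\begin{Exa}[Screening followed by testing]
Let $Z_j=\mu_j+\varepsilon_j$ with independent standard normal errors, where $k$ means equal $\tau$ and the others are zero. A run draws independent standard normal $\xi_j$, keeps the indices with $Z_j+\xi_j>\tau$, and applies BH to them using $(Z_j-\xi_j)/\sqrt2$. As $\tau\to\infty$, it reports each non-null independently with probability $w_j=\Phi(\varepsilon_j)$, and the $w_j$ are i.i.d.\ uniform. Letting $k\to\infty$ next gives $s_j\sim2w_j/k$, and $is_{(i)}\to2v(1-v)$ when $i/k\to v$. The limiting expected fractions of non-nulls discovered are
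\[
\underbrace{0}_{\text{e-BH}}
\;<\;\underbrace{\int_0^1\max_{v'\in[v,1]}2v'(1-v')\,dv=\frac5{12}}_{\text{U-eBH}}
\;<\;\underbrace{\frac12}_{\text{one run}}
\;<\;\underbrace{2\E[\min(w_1,w_2)]=\frac23}_{\text{NERA}}.
\]
\end{Exa}

\section{Optimality among all aggregation rules}\label{sec:optimal}

Theorem~\ref{thm:general}-(ii) compares NERA with procedures that respect a given budget. A rule that only has to control the FDR at one level $\alpha$ appears to have more freedom, since it could overspend on some inputs and underspend on others. We show that it cannot do so without giving up discoveries on which all runs agree.

\begin{Def}[Aggregation rule]
An aggregation rule $\Psi$ maps a list of $B$ subsets of $[m]$ to a possibly random subset, using only the list and independent randomness, with a law that does not depend on the order of the list. It \emph{keeps unanimous discoveries} if $\Psi(A,\dots,A)\supseteq A$ almost surely for every $A\subseteq[m]$.
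\end{Def}

Any rule that is never less powerful than a single run keeps unanimous discoveries. Symmetry is no restriction for exchangeable runs, because the list can first be shuffled.

\begin{The}\label{thm:optimal}
Fix $\alpha<1/2$ and $m,B\geq1$. Let $\Psi$ be an aggregation rule that keeps unanimous discoveries and satisfies one of the following conditions.
\begin{itemize}
\item[(i)] Its FDR is at most $\alpha$ whenever each run has FDR at most $\alpha$.
\item[(ii)] Its FDR is at most $\alpha$ whenever the runs are i.i.d.\ given the data and have FDR at most $\alpha$. In addition, for i.i.d.\ runs with any law, $\Pr(\Psi\neq\emptyset)\geq\Pr(\gR_1\neq\emptyset)$.
\end{itemize}
Then for every fixed list, with average shares $\hat s$, and every $j\in[m]$,
\[
\Pr\big(j\in\Psi(\gR_1,\dots,\gR_B)\big)\leq\Pr\big(j\in\gN(\hat s)\big).
\]
Equality holds for all $j$ only if the two sets have the same distribution.
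\end{The}

NERA satisfies both conditions, so it is the unique uniformly most powerful rule in each class. Condition (ii) covers rules that try to exploit the independence of repeated runs. The restriction on $\alpha$ cannot be dropped. For $\alpha\geq1/2$, $m=2$ and $B=1$, it is valid to reject both hypotheses whenever the run rejects at least one.

The same argument identifies the best improvement of e-BH.

\begin{Cor}\label{cor:eBH}
Fix $\alpha<1/2$. Let $\Psi(c)$ be a possibly randomised procedure that has FDR at most $\alpha$ whenever Assumption~\ref{as:budget} holds, and that always contains the e-BH rejection set. Then $\Pr(j\in\Psi(c))\leq\Pr(j\in\gN(c))$ for every fixed $c$ and every $j$.
\end{Cor}

\section{The price of full derandomisation}\label{sec:price}

As $B\to\infty$, the ranking used by NERA becomes a function of the data, and only the cut-off remains random. We now ask whether this randomness can also be removed. A rule in this section receives the exact conditional law $P$ of a run given the data. Write $s(P)=\E_{\gR\sim P}[u(\gR)]$.

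At the original level there is essentially no room. For $\alpha<1/2$, the proof of Theorem~\ref{thm:optimal} shows that a valid deterministic rule that keeps unanimous discoveries must output a set $A$ with $u(A)\leq s(P)$. It therefore reports nothing unless $s(P)$ is exactly uniform on some set. The meaningful question is how much the level must be inflated for the rule to keep making discoveries.

\begin{Def}[Decisive rule]
A rule $P\mapsto\Psi(P)$ is \emph{decisive} if $\Psi(P)$ is almost surely non-empty whenever $P(\{\emptyset\})=0$. It is \emph{$K$-valued} if, for each $P$, it has at most $K$ possible non-empty outputs. Its \emph{worst-case FDR} is the supremum of its FDR over all models and all base procedures with FDR at most $\alpha$.
\end{Def}

\begin{The}\label{thm:price}
Let $\alpha\in(0,1)$ and $m,K\geq1$.
\begin{itemize}
\item[(i)] The infimum $\alpha_{\rm det}$ of the worst-case FDR over deterministic decisive rules satisfies
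\[
1-(m+1)^{-\alpha}\leq\alpha_{\rm det}\leq1-(em)^{-\alpha/(1-\alpha)}.
\]
\item[(ii)] The infimum $\alpha_K$ over $K$-valued decisive rules satisfies
\[
\frac12\min\Big\{1,\frac{\alpha\log_2(m+1)}{K}\Big\}\leq\alpha_K\leq2\alpha\max\Big\{1,\frac{\lceil\log_2(m+1)\rceil}{K}\Big\}.
\]
\end{itemize}
\end{The}

For instance, with $\alpha=0.1$ and $m=1000$, every deterministic decisive rule has worst-case FDR above $0.49$, whereas NERA is decisive and has FDR at most $0.1$. Both upper bounds come from explicit rules that depend only on the shares, and they remain valid with $\hat s$ in place of $s(P)$.

\section{Concluding remarks}\label{sec:conclusion}

Three questions lie beyond these results. First, our optimality and lower bounds concern rules that see only rejection sets or budgets. A rule that also uses the data and the model may do better, and the best such rule for model-X knockoffs is not determined here. Second, as noted in Remark~\ref{rem:tail}, NERA does not preserve tail probabilities of the FDP. It would be useful to know how much of the gain survives under a tail constraint. Third, the score of each hypothesis depends on all the shares, so lossless aggregation of online procedures would need a different construction.

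\appendix
\numberwithin{equation}{section}

\section{Technical details}\label{sec:proofs}

\subsection{Auxiliary lemmas}

For a random set $\gR$, define
\[
M_{j\ell}(\gR)=\E\left[\frac{\I\{j\in\gR,\ \ell\in\gR\}}{1\vee|\gR|}\right].
\]
Directly from the definition,
\begin{equation}\label{eq:M}
M_{jj}(\gR)=\E[u_j(\gR)],\qquad M_{j\ell}\leq\min(M_{jj},M_{\ell\ell}),\qquad \Pr(j\in\gR)=\sum_{\ell=1}^mM_{j\ell}(\gR).
\end{equation}
For probability vectors, the next lemma is essentially due to \citet{dubois2008}.

\begin{Lem}\label{lem:nested}
Fix $c\in[0,\infty)^m$. Let $\lambda=\infty$ if $\sum_jc_j\leq1$, and otherwise let $\lambda$ solve $\sum_j\min(c_j,\lambda)=1$.
\begin{itemize}
\item[(a)] $M_{j\ell}(\gN(c))=\min(c_j,c_\ell,\lambda)$ for all $j,\ell$.
\item[(b)] If $\E[u(\gR)]\leq c$, then $\Pr(j\in\gR)\leq1\wedge q_j(c)=\Pr(j\in\gN(c))$. If $\sum_jc_j\leq1$ and equality holds for all $j$, then $\gR$ has the law of $\gN(c)$.
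\item[(c)] If $\E[u(\gR)]=c$ and $a_{j\ell}=\E[u_j(\gR)\I\{\ell\notin\gR\}]$, then
\[
\Pr(j\in\gN(c))=\Pr(j\in\gR)+\sum_{\ell=1}^m\min(a_{j\ell},a_{\ell j}).
\]
\end{itemize}
\end{Lem}

\begin{proof}
(a) The case $c=0$ is trivial. Otherwise let $g(t)=\sum_i\min(t,c_i)$ and $A_t=\{i:c_i\geq t\}$. On $[0,c_{(1)}]$, the function $g$ is continuous, piecewise linear and strictly increasing, with $g'(t)=|A_t|$ almost everywhere. Since $q_i(c)=g(c_i)$, we have $\gN(c)=A_t$ when $U=g(t)$ with $0<t\leq c_{(1)}$, and $\gN(c)=\emptyset$ when $U>g(c_{(1)})$. The substitution $U=g(t)$ gives
\[
M_{j\ell}(\gN(c))=\int_0^{\lambda\wedge c_{(1)}}\frac{\I\{c_j\geq t,\ c_\ell\geq t\}}{|A_t|}\,|A_t|\,dt=\min(c_j,c_\ell,\lambda).
\]

(b) By \eqref{eq:M}, $M_{j\ell}(\gR)\leq\min(c_j,c_\ell)$, and summing over $\ell$ gives the inequality. Suppose $\sum_jc_j\leq1$, so that $q_j(c)\leq1$. Equality for all $j$ then forces $M_{j\ell}(\gR)=\min(c_j,c_\ell)$ for all $j,\ell$. In particular $\E[u(\gR)]=c$. If $c_j\leq c_\ell$, then $M_{jj}(\gR)=M_{j\ell}(\gR)$, so $j\in\gR$ implies $\ell\in\gR$ almost surely. Let $v_1>\dots>v_n$ be the distinct positive entries of $c$, and put $v_{n+1}=0$. It follows that $\gR$ is almost surely empty or equal to one of the sets $A_{v_i}$. The equations $\E[u(\gR)]=c$ now give $\Pr(\gR=A_{v_i})=|A_{v_i}|(v_i-v_{i+1})$. Hence only one law attains equality, and $\gN(c)$ has that law.

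(c) We have $c_j=M_{j\ell}(\gR)+a_{j\ell}$ and $c_\ell=M_{j\ell}(\gR)+a_{\ell j}$. Therefore $\min(c_j,c_\ell)=M_{j\ell}(\gR)+\min(a_{j\ell},a_{\ell j})$. Sum over $\ell$, and use \eqref{eq:M} together with $q_j(c)\leq\sum_\ell c_\ell\leq1$.
\end{proof}

The second lemma turns validity at a single level into a coordinatewise bound on shares. Testing a merging rule against two-point mixtures is a device also used for e-values by \citet{vovk2021}.

\begin{Lem}\label{lem:rigid}
Let $0<\alpha<1/2$. Suppose each element $\omega$ of a set $\Omega$ carries a vector $c^\omega\in[0,\infty)^m$ and a random set $\Psi^\omega$, and put $t^\omega=\E[u(\Psi^\omega)]$. Assume that
\begin{itemize}
\item[(a)] for each $A\subseteq[m]$ there is an element $\langle A\rangle\in\Omega$ with $c^{\langle A\rangle}=u(A)$ and $\Psi^{\langle A\rangle}\supseteq A$ almost surely;
\item[(b)] for all $H\subseteq[m]$, $\omega,\omega'\in\Omega$ and $\eta\in[0,1]$,
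\[
\eta c^\omega(H)+(1-\eta)c^{\omega'}(H)\leq\alpha
\quad\Longrightarrow\quad
\eta t^\omega(H)+(1-\eta)t^{\omega'}(H)\leq\alpha.
\]
\end{itemize}
Then $t^\omega\leq c^\omega$ for every $\omega\in\Omega$.
\end{Lem}

\begin{proof}
Fix $j$, and let $A=\{j\}$ and $A'=[m]\setminus A$. We first show that $t_j^{\langle A\rangle}=1$. This is clear for $m=1$. For $m\geq2$, put $x=t^{\langle A\rangle}(A')$ and $y=t^{\langle A'\rangle}(A)$. By (a), both random sets are non-empty, so $t^{\langle A\rangle}(A)=1-x$ and $t^{\langle A'\rangle}(A')=1-y$. Apply (b) with $\eta=\alpha$, first to $(H,\omega,\omega')=(A,\langle A\rangle,\langle A'\rangle)$ and then with $A$ and $A'$ exchanged. This yields
\[
\alpha(1-x)+(1-\alpha)y\leq\alpha,\qquad \alpha(1-y)+(1-\alpha)x\leq\alpha.
\]
Adding gives $(1-2\alpha)(x+y)\leq0$, and hence $x=0$.

Now fix $\omega$ and take $H=\{j\}$. If $c_j^\omega\geq\alpha$, apply (b) with $\omega'=\langle\emptyset\rangle$ and $\eta=\alpha/c_j^\omega$. Then $\eta t_j^\omega\leq\alpha=\eta c_j^\omega$. If $c_j^\omega<\alpha$, apply (b) with $\omega'=\langle\{j\}\rangle$ and $\eta=(1-\alpha)/(1-c_j^\omega)$. Then
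\[
\eta t_j^\omega+(1-\eta)\leq\alpha=\eta c_j^\omega+(1-\eta).
\]
In both cases $\eta>0$, so $t_j^\omega\leq c_j^\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\paragraph{(i) FDR control.} Since $U$ is independent of $(c,\gH_0)$, Lemma~\ref{lem:nested}-(a) with $\ell=j$ gives
\[
\E[\FDP(\gN(c))\mid c,\gH_0]=\sum_{j\in\gH_0}\min(c_j,\lambda)\leq c(\gH_0),
\]
with equality when $\sum_jc_j\leq1$. Take expectations.

\paragraph{(ii) Domination.} For non-empty $A$, Lemma~\ref{lem:nested}-(b), applied conditionally on $\gG$, gives
\[
\Pr(A\subseteq\gR\mid\gG)\leq\min_{j\in A}\Pr(j\in\gR\mid\gG)\leq\min_{j\in A}\{1\wedge q_j(c)\}=\Pr(A\subseteq\gN(c)\mid\gG).
\]
The equality holds because all hypotheses share the same $U$.

\paragraph{(iii) Containment.} If U-eBH rejects $j$, there is a $k$ with $c_j\geq c_{(k)}$ and $kc_{(k)}\geq U$. At least $k$ terms of $q_j(c)$ are then at least $c_{(k)}$, so $q_j(c)\geq U$. The U-eBH set contains the e-BH set because $U\leq1$.

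\subsection{Proof of Theorem \ref{thm:runs} and Corollary \ref{cor:RB}}

Fix the runs, and let $\gR$ be one of them chosen uniformly at random. Then $\E[u(\gR)]=\hat s$ and $\sum_j\hat s_j\leq1$. Lemma~\ref{lem:nested}-(a) gives $\E_U[u(\gN)]=\hat s$, which proves (i). Lemma~\ref{lem:nested}-(c) gives \eqref{eq:gain}. Moreover, $\min(a_{j\ell},a_{\ell j})>0$ exactly when one run contains $j$ but not $\ell$ and another contains $\ell$ but not $j$. Such a pair $(j,\ell)$ exists exactly when two runs are incomparable. This proves (ii).

For (iii), expanding $|A\cap A'|^2$ as a sum over pairs shows that independent random sets $\gR,\gR'$ satisfy
\[
\E[\Sim(\gR,\gR')]=\Pr(\gR=\emptyset)\Pr(\gR'=\emptyset)+\sum_{j,\ell}M_{j\ell}(\gR)M_{j\ell}(\gR').
\]
Take $\gR$ and $\gR'$ to be independent uniform choices from the two lists, and then replace them by $\gN$ and $\gN'$. The first term is unchanged, because the probability of the empty set is one minus the sum of the shares. No entry of $M$ decreases, by \eqref{eq:M} and Lemma~\ref{lem:nested}-(a). This proves (iii).

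For Corollary~\ref{cor:RB}, sufficiency ensures that the conditional law of $\gR$ given $T$ does not depend on $\theta$, so $\gN$ is a well-defined procedure. Apply parts (a) and (c) of Lemma~\ref{lem:nested} to this conditional law and take expectations under $P_\theta$.

\subsection{Proof of Proposition \ref{pro:B}}

We condition on $\gD$ throughout. Since $q_j(\hat s)\leq1$, we have $\Pr(j\in\gN_B)=\E[q_j(\hat s)]$. The function $q_j$ is concave, so this is at most $q_j(s)$. The average of $B+1$ share vectors is the mean of their $B+1$ leave-one-out averages, so concavity also gives monotonicity in $B$.

Put $\kappa=Brs_j$. We may assume $\kappa\geq1$, since otherwise the claimed bound exceeds one. As $0\leq u_\ell(\gR_b)\leq1/r$, we have $\Var(\hat s_\ell)\leq s_\ell/(Br)$ for every $\ell$. We also use the fact that a centred variable $V$ satisfies $\E[V_+]\leq\sqrt{\Var(V)}/2$.

The function $\hat g(t)=\sum_\ell\min(t,\hat s_\ell)$ is concave, non-decreasing and at most one, with $\hat g(0)=0$. Hence
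\[
q_j(\hat s)=\hat g(\hat s_j)\geq\hat g(s_j)\min(1,\hat s_j/s_j)\geq\hat g(s_j)-(1-\hat s_j/s_j)_+,
\]
and the last term has expectation at most $1/(2\sqrt\kappa)$.

For each $\ell$ with $s_\ell>0$, let $\mu_\ell=\min(s_j,s_\ell)$ and $Y_\ell=\mu_\ell\hat s_\ell/s_\ell$. Then $Y_\ell\leq\hat s_\ell$, $\E[Y_\ell]=\mu_\ell$ and $\Var(Y_\ell)\leq\mu_\ell/(Br)$. If $\mu_\ell\leq s_j/2$, the inequality $(y-s_j)_+\leq(y-\mu_\ell)^2/\{4(s_j-\mu_\ell)\}$ gives
\[
\E[(Y_\ell-s_j)_+]\leq\frac{\mu_\ell}{2\kappa}\leq\frac{\mu_\ell}{\sqrt{2\kappa}}.
\]
If $\mu_\ell>s_j/2$, then
\[
\E[(Y_\ell-s_j)_+]\leq\E[(Y_\ell-\mu_\ell)_+]\leq\frac{\mu_\ell}{2\sqrt{Br\mu_\ell}}\leq\frac{\mu_\ell}{\sqrt{2\kappa}}.
\]
Since $\hat g(s_j)\geq\sum_\ell\{Y_\ell-(Y_\ell-s_j)_+\}$ and $\sum_\ell\mu_\ell=q_j(s)\leq1$, we obtain $\E[\hat g(s_j)]\geq q_j(s)-1/\sqrt{2\kappa}$. The result follows from $1/2+1/\sqrt2<5/4$.

\subsection{Proof of Theorem \ref{thm:optimal} and Corollary \ref{cor:eBH}}

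For a list $\omega$, let $\hat s(\omega)$ be its average shares and let $t(\omega)=\E[u(\Psi(\omega))]$. By Lemma~\ref{lem:nested}-(b), it suffices to prove that $t(\omega)\leq\hat s(\omega)$.

\paragraph{(i) Arbitrary dependence.} Apply Lemma~\ref{lem:rigid} with $\Omega$ the set of lists, $c^\omega=\hat s(\omega)$ and $\langle A\rangle=(A,\dots,A)$. Condition (a) holds by assumption. For (b), let $\gH_0=H$, choose the list $\omega$ with probability $\eta$ and $\omega'$ otherwise, and shuffle it uniformly. Each run then has FDR equal to $\eta c^\omega(H)+(1-\eta)c^{\omega'}(H)$. By symmetry, $\Psi$ has FDR equal to $\eta t^\omega(H)+(1-\eta)t^{\omega'}(H)$. Thus (b) follows from the validity of $\Psi$.

\paragraph{(ii) Conditionally independent runs.} Let $\Omega$ be the set of laws $P$ on subsets of $[m]$. Put $c^P=s(P)$, let $\Psi^P$ be the output of $\Psi$ on $B$ independent draws from $P$, and let $\langle A\rangle$ be the point mass at $A$. Condition (b) is validity in the model where the data select one of two laws for the runs. Lemma~\ref{lem:rigid} gives $t^P\leq s(P)$. On the other hand,
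\[
\sum_jt_j^P=\Pr(\Psi^P\neq\emptyset)\geq\Pr(\gR_1\neq\emptyset)=\sum_js_j(P).
\]
Therefore $t^P=s(P)$ for every $P$, that is,
\[
\sum_{\omega=(A_1,\dots,A_B)}\{t(\omega)-\hat s(\omega)\}\prod_{b=1}^BP(\{A_b\})=0.
\]
Each coordinate of the left side is a homogeneous polynomial in the masses of $P$. It vanishes on the simplex, hence on the positive orthant, so all its coefficients vanish. The lists contributing to one monomial are reorderings of each other, and $t-\hat s$ is the same on all of them. Thus $t(\omega)=\hat s(\omega)$ for every list.

\paragraph{Budget vectors.} For Corollary~\ref{cor:eBH}, take $\Omega=[0,\infty)^m$, $c^\omega=\omega$ and $\langle A\rangle=u(A)$. On the input $u(A)$, e-BH rejects $A$, which gives (a). Condition (b) is validity for a budget that takes two values. Lemmas~\ref{lem:rigid} and~\ref{lem:nested}-(b) complete the proof.

\subsection{Proof of Theorem \ref{thm:price}}

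Both lower bounds use the decreasing probability vector
\[
s_j^*=\frac{\log(1+1/j)}{\log(m+1)},\qquad j\in[m].
\]
Let $P^*$ be the law of $\gN(s^*)$. By Lemma~\ref{lem:nested}-(a), $s(P^*)=s^*$ and $P^*(\{\emptyset\})=0$. Suppose $|A|=d$, and let $H$ consist of the $r$ largest indices in $A$. The $i$-th smallest index in $A$ is at least $i$, so
\begin{equation}\label{eq:bottom}
s^*(H)\leq\sum_{i=d-r+1}^ds_i^*=\frac{1}{\log(m+1)}\log\frac{d+1}{d-r+1}.
\end{equation}
Given $H$ and $\eta\in[0,1]$, consider the following model. The null set is $H$, and the data consist of one coin toss. With probability $\eta$ the base procedure draws from $P^*$, and otherwise it rejects nothing. Its FDR is $\eta s^*(H)$.

\paragraph{(i) Lower bound.} Let $A=\Psi(P^*)$ and $d=|A|\geq1$. Put
\[
x=\alpha\log(m+1),\qquad r=\lceil d(1-e^{-x})\rceil,\qquad h=\log\frac{d+1}{d-r+1},\qquad \eta=\min(1,x/h),
\]
and let $H$ consist of the $r$ largest indices in $A$. By \eqref{eq:bottom}, the base procedure has FDR at most $\alpha$, while $\Psi$ has FDR at least $\eta r/d$. If $\eta=1$, this is at least $1-e^{-x}$.

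Otherwise, note that $h/r$ is the average of $1/y$ over the interval $[d-r+1,d+1]$. Both endpoints exceed the corresponding endpoints of $[de^{-x},d]$, and $1/y$ is decreasing. Hence $h/r\leq x/\{d(1-e^{-x})\}$, and
\[
\frac{\eta r}{d}=\frac{xr}{dh}\geq1-e^{-x}=1-(m+1)^{-\alpha}.
\]

\paragraph{(i) Upper bound.} Put
\[
L=\frac{\log(em)}{1-\alpha},\qquad x=\alpha L,\qquad \beta=Le^{-x},\qquad \varphi=(1+x)e^{-x}<1.
\]
For $s=s(P)$, define $F(d)=\sum_{i\leq d}\min(1/d,\beta s_{(i)})$. The rule finds the largest $d\in[m]$ with $F(d)\geq\varphi$ and reports the set $A$ of the $d$ largest shares, breaking ties by index. It reports nothing if there is no such $d$. When it reports $A$,
\[
\FDP(A)\leq\beta s(\gH_0)+\sum_{j\in A}\Big(\frac1d-\beta s_j\Big)_+=\beta s(\gH_0)+1-F(d)\leq\beta s(\gH_0)+1-\varphi.
\]
The final bound also holds when nothing is reported. Since $\E[s(\gH_0)]\leq\alpha$, the FDR is at most $\beta\alpha+1-\varphi=1-e^{-x}$, which is the stated bound.

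It remains to show that the rule is decisive. Write $S_d=\sum_{i\leq d}s_{(i)}$, and suppose that $S_m=1$ but $F(d)<\varphi$ for all $d$. Given $d$, let $k$ be the number of $i\leq d$ with $\beta s_{(i)}\geq1/d$. Then
\[
F(d)=k/d+\beta(S_d-S_k)<\varphi<1,
\]
so $k<d$. If $k=0$, this gives $S_d<(1+x)/L$. If $k\geq1$, apply the tangent inequality $e^{-y}\geq e^{-x}(1+x-y)$ with $y=\log(d/k)$. It gives $\varphi-k/d\leq e^{-x}\log(d/k)$, and therefore
\[
S_d-S_k<\frac{\log(d/k)}{L}.
\]
Start from $d=m$ and repeatedly replace $d$ by $k$ until $k=0$. The logarithms sum to at most $\log m$, so
\[
1=S_m<\frac{\log m+1+x}{L}=(1-\alpha)+\alpha=1,
\]
a contradiction.

\paragraph{(ii) Lower bound.} From each of the at most $K$ possible outputs $A$ of $\Psi(P^*)$, take its $\lceil|A|/2\rceil$ largest indices, and let $H$ be the union of these sets. Every possible output has FDP at least $1/2$. By \eqref{eq:bottom}, $s^*(H)\leq K/\log_2(m+1)$. With $\eta=\min\{1,\alpha\log_2(m+1)/K\}$, the base procedure has FDR at most $\alpha$, and $\Psi$ has FDR at least $\eta/2$.

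\paragraph{(ii) Upper bound.} Let $s=s(P)$, $S=\sum_js_j$ and $n=\lceil\log_2(m+1)\rceil$, so that $2^{n-1}\leq m<2^n$. Report nothing if $S=0$. Otherwise set $s_{(k)}=0$ for $k>m$. For $0\leq i<n$, let $A_i$ be the set of the $2^i$ largest shares, with ties broken by index, and let $w_i=2^i\{s_{(2^i)}-s_{(2^{i+1})}\}$. Telescoping gives $\sum_iw_iu(A_i)\leq s$. Also,
\[
\sum_{i=0}^{n-1}w_i=s_{(1)}+\sum_{i=1}^{n-1}2^{i-1}s_{(2^i)}\geq\frac12\sum_{i=0}^{n-1}2^is_{(2^i)}\geq\frac S2.
\]
Keep the $\min(K,n)$ largest weights, and call their sum $W$. Then $W\geq(S/2)\min(1,K/n)$. Report each retained set $A_i$ with probability $Sw_i/W$, and report nothing with the remaining probability $1-S$. This rule is $K$-valued and decisive. Its shares are at most $(S/W)s\leq2\max(1,n/K)\,s$, so its FDR is at most $2\alpha\max(1,n/K)$.

\begin{thebibliography}{99}

\bibitem[Banerjee et~al.(2023)]{banerjee2023}
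T.~Banerjee, B.~Gang and J.~He. Harnessing the collective wisdom: fusion learning using decision sequences from diverse sources. arXiv preprint, 2023.

\bibitem[Bashari et~al.(2023)]{bashari2023}
M.~Bashari, A.~Epstein, Y.~Romano and M.~Sesia. Derandomized novelty detection with FDR control via conformal e-values. \emph{Advances in Neural Information Processing Systems}, 36, 2023.

\bibitem[Bates et~al.(2023)]{bates2023}
S.~Bates, E.~Cand\`es, L.~Lei, Y.~Romano and M.~Sesia. Testing for outliers with conformal p-values. \emph{Annals of Statistics}, 51:149--178, 2023.

\bibitem[Benjamini and Hochberg(1995)]{bh1995}
Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society B}, 57:289--300, 1995.

\bibitem[Cand\`es et~al.(2018)]{candes2018}
E.~Cand\`es, Y.~Fan, L.~Janson and J.~Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{Journal of the Royal Statistical Society B}, 80:551--577, 2018.

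\bibitem[Charikar(2000)]{charikar2000}
M.~Charikar. Greedy approximation algorithms for finding dense components in a graph. In \emph{APPROX}, pages 84--95, 2000.

\bibitem[Dai et~al.(2023)]{dai2023}
C.~Dai, B.~Lin, X.~Xing and J.~S. Liu. False discovery rate control via data splitting. \emph{Journal of the American Statistical Association}, 118:2503--2520, 2023.

\bibitem[Dubois and Prade(1983)]{dubois1983}
D.~Dubois and H.~Prade. Unfair coins and necessity measures: towards a possibilistic interpretation of histograms. \emph{Fuzzy Sets and Systems}, 10:15--20, 1983.

\bibitem[Dubois et~al.(2008)]{dubois2008}
D.~Dubois, H.~Prade and P.~Smets. A definition of subjective possibility. \emph{International Journal of Approximate Reasoning}, 48:352--364, 2008.

\bibitem[Fithian and Lei(2022)]{fithian2022}
W.~Fithian and L.~Lei. Conditional calibration for false discovery rate control under dependence. \emph{Annals of Statistics}, 50:3091--3118, 2022.

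\bibitem[Ignatiadis et~al.(2024)]{ignatiadis2024}
N.~Ignatiadis, R.~Wang and A.~Ramdas. Asymptotic and compound e-values: multiple testing and empirical Bayes. arXiv:2409.19812, 2024.

\bibitem[Jin and Cand\`es(2023)]{jin2023}
Y.~Jin and E.~Cand\`es. Model-free selective inference under covariate shift via weighted conformal p-values. arXiv:2307.09291, 2023.

\bibitem[Lee and Ren(2024)]{lee2024}
J.~Lee and Z.~Ren. Boosting e-BH via conditional calibration. arXiv:2404.17562, 2024.

\bibitem[Meinshausen and B\"uhlmann(2010)]{meinshausen2010}
N.~Meinshausen and P.~B\"uhlmann. Stability selection. \emph{Journal of the Royal Statistical Society B}, 72:417--473, 2010.

\bibitem[Meinshausen et~al.(2009)]{meinshausen2009}
N.~Meinshausen, L.~Meier and P.~B\"uhlmann. P-values for high-dimensional regression. \emph{Journal of the American Statistical Association}, 104:1671--1681, 2009.

\bibitem[Nguyen et~al.(2020)]{nguyen2020}
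T.-B. Nguyen, J.-A. Chevalier, B.~Thirion and S.~Arlot. Aggregation of multiple knockoffs. In \emph{International Conference on Machine Learning}, 2020.

\bibitem[Ren and Barber(2024)]{renbarber2024}
Z.~Ren and R.~F. Barber. Derandomised knockoffs: leveraging e-values for false discovery rate control. \emph{Journal of the Royal Statistical Society B}, 86:122--154, 2024.

\bibitem[Ren et~al.(2023)]{ren2023}
Z.~Ren, Y.~Wei and E.~Cand\`es. Derandomizing knockoffs. \emph{Journal of the American Statistical Association}, 118:948--958, 2023.

\bibitem[Vovk and Wang(2021)]{vovk2021}
V.~Vovk and R.~Wang. E-values: calibration, combination and applications. \emph{Annals of Statistics}, 49:1736--1754, 2021.

\bibitem[Wang and Ramdas(2022)]{wang2022}
R.~Wang and A.~Ramdas. False discovery rate control with e-values. \emph{Journal of the Royal Statistical Society B}, 84:822--852, 2022.

\bibitem[Xu and Ramdas(2023)]{xu2023}
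Z.~Xu and A.~Ramdas. More powerful multiple testing under dependence via randomization. arXiv:2305.11126, 2023.

\bibitem[Xu et~al.(2025)]{xu2025}
Z.~Xu, A.~Solari, L.~Fischer, R.~de~Heide, A.~Ramdas and J.~Goeman. Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517, 2025.

\end{thebibliography}

\end{document}
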